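\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{problem}[definition]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\DB}{\mathrm{DB}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Arr}{\mathrm{Arr}}
\newcommand{\Core}{\mathrm{Core}}
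\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hk}{\mathrm{hook}}

\begin{document}

\title{A bijection for the Donaldson--Thomas/Pandharipande--Thomas
correspondence with three legs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an explicit size-preserving bijection from plane partitions with three
arbitrary infinite legs to pairs consisting of an ordinary plane partition and a labelled
box configuration of Pandharipande and Thomas, where families of configurations are counted
by their Euler characteristics. This solves a problem of Godar and Young, who treated one
and two legs. First, we encode labelled box configurations as pairs of stepped surfaces
subject to a global connectivity condition. We then introduce the \emph{double toggle}, a
local move on arbitrary pairs of surfaces that is \emph{compatible} with connectivity, and
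use it to remove the third leg one cell at a time. No signs or cancellations occur. The same
move gives a bijective proof, refined by diagonals, of the Gholampour--Kool--Young product
formula for double box configurations.
\end{abstract}

\tableofcontents

\section{Introduction}

When two generating functions with nonnegative coefficients are known to agree, one may ask
for a bijection that accounts for the agreement term by term. Plane partitions supply many
such questions. The one treated here comes from counting curves in toric Calabi--Yau
threefolds, where Donaldson--Thomas (DT) theory and Pandharipande--Thomas (PT) theory both
reduce to counting boxes near a vertex.

Let $\lambda,\mu,\nu$ be partitions. The DT vertex counts the set $\DT(\lambda,\mu,\nu)$ of
plane partitions with three infinite legs of these cross sections. The PT vertex counts
labelled box configurations. These move in families $(\mathbb{P}^1)^S$, and such a family is
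counted $2^{\#S}$ times. Write $\PT(\lambda,\mu,\nu)$ for the resulting set, and $\PP$ for
the set of ordinary plane partitions. Pandharipande and Thomas \cite{PT} conjectured, and
Jenne, Webb and Young \cite{JWY} proved by a condensation recurrence, that
\begin{equation}\label{eq:dtpt}
 \sum_{\pi\in\DT(\lambda,\mu,\nu)}q^{|\pi|}
 =\sum_{\pi'\in\PP}q^{|\pi'|}\cdot\sum_{\xi\in\PT(\lambda,\mu,\nu)}q^{|\xi|}.
\end{equation}
Godar and Young \cite{GY} proved \eqref{eq:dtpt} bijectively when at least one leg is empty,
using local moves called toggles. Labels appear only when all three legs are present, and
the conditions on them are global. Godar and Young left this case open and proposed to look
for a more general toggle. In this paper we find such a toggle, and we obtain a bijection
\[
 \DT(\lambda,\mu,\nu)\longrightarrow\PP\times\PT(\lambda,\mu,\nu)
\]
for all $\lambda,\mu,\nu$.

Our strategy resembles that of Inoue's bijection between symmetric and quasi transpose
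complementary plane partitions \cite{Ino25}. There, \emph{$1:2^{\#S}$ correspondences}
transfer the problem to simpler objects. A bijection between those objects was already known,
but it cannot be used, and the real task is to replace it by one that is \emph{compatible},
in the sense of \cite{Ino23}, with a set-valued statistic. We meet the same situation. One
difference is that our compatible bijection needs no signed sets.

The construction runs as follows. A $1:2^{\#S}$ correspondence identifies
$\PT(\lambda,\mu,\nu)$ with those pairs of surfaces in a set $\cP_\nu$ that are
\emph{separated}, meaning that two given regions are not connected through the space between
the surfaces. If we forget this condition, we can remove a corner $y$ of $\nu$ by toggling
each surface on its own. That gives a bijection
\[
 \cP_\nu\longrightarrow\N\times\cP_{\nu\setminus\{y\}},
\]
but it does not respect separation. We show that connectivity across a diagonal is
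controlled by a set-valued statistic $\Gap$ on a product of intervals. We then split that
product into smaller products on which $\Gap$ is constant, and reflect each of them. The
result is the double toggle. Iterating it gives the first of the two bijections
\begin{align*}
 \PT(\lambda,\mu,\nu)&\longrightarrow\Arr(\nu)\times\Core(\lambda,\mu),\\
 \DT(\lambda,\mu,\nu)&\longrightarrow\Arr(\N^2\setminus\nu)\times\Core(\lambda,\mu),
\end{align*}
where $\Arr(D)$ is the set of finitely supported functions $D\to\N$ and
$\Core(\lambda,\mu)$ is a set of interlacing sequences of partitions. The first bijection is
the step that is missing in \cite{GY}. The second uses only ordinary toggles. Both keep track
of the number of boxes on every diagonal, and a matching of hooks completes the construction.

The double toggle also applies to the double box configurations of rank two DT theory
\cite{GKY}. It decomposes each of them into two plane partitions and one boxed plane
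partition.
\medskip

\noindent\textit{Organization of this paper.}
Section~2 states the problems and the results. Section~3 gives the $1:2^{\#S}$
correspondence. Section~4 constructs the double toggle and proves its compatibility.
Sections~5 and~6 decompose the PT side and the DT side, and Section~7 joins them. Section~8
treats double box configurations. Section~9 works through an example, and Section~10 lists
further questions. None of our proofs assumes \eqref{eq:dtpt} or the formula of \cite{GKY}.

\section{Definitions}

Let $\N=\{0,1,2,\dots\}$ and $\Zb=\Z\cup\{\pm\infty\}$, with $\pm\infty+s=\pm\infty$ for
$s\in\Z$. We order $\Z^2$ and $\Z^3$ componentwise and write $e_r$ for the unit vectors.
Elements of $\Z^2$ are \emph{points} and elements of $\Z^3$ are \emph{boxes}. Two boxes are
adjacent if they differ by a unit vector, and components of sets of boxes refer to this
adjacency. The point $(i,j)$ and the boxes $(i,j,z)$ lie on \emph{diagonal} $i-j$. We attach
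a variable $q_k$ to diagonal $k$. ``Almost all'' means all but finitely many.

Partitions are indexed from $0$. We identify $\nu$ with its diagram
$\{(i,j)\in\N^2\mid j<\nu_i\}$ and write $\nu'$ for its conjugate. We write $\rho\prec\tau$
if $\tau_0\ge\rho_0\ge\tau_1\ge\rho_1\ge\cdots$.

\subsection{The DT--PT bijection problem}

Fix partitions $\lambda,\mu,\nu$ and consider three cylinders in $\Z^3$:
\begin{gather*}
 C_1=\{(i,j,z)\mid j\ge0,\ 0\le z<\lambda_j\},\qquad
 C_2=\{(i,j,z)\mid i\ge0,\ 0\le z<\mu_i\},\\
 C_3=\{(i,j,z)\mid (i,j)\in\nu\}.
\end{gather*}
Other conventions differ from ours by conjugating some of the partitions.

\begin{definition}
The set $\DT(\lambda,\mu,\nu)$ consists of the order ideals $\pi$ of $\N^3$ obtained from
$\pi^\circ=\N^3\cap(C_1\cup C_2\cup C_3)$ by adding finitely many boxes. The \emph{weight}
$\bq^\pi$ is the product of $q_{i-j}$ over the added boxes $(i,j,z)$, and the \emph{size}
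$|\pi|$ is their number. We put $\PP=\DT(\emptyset,\emptyset,\emptyset)$.
\end{definition}

Let $M_r$ be the $\Z^3$-graded $\C[T_1,T_2,T_3]$-module with basis $C_r$, in which $T_s$
sends $w$ to $w+e_s$ if this box lies in $C_r$, and to zero otherwise. Let
$\mathbf{1}\in M_1\oplus M_2\oplus M_3$ be the sum of the basis vectors of degree $(0,0,0)$.
The \emph{labelled box configurations} of \cite{PT} are the finite-dimensional graded
submodules of $(M_1\oplus M_2\oplus M_3)/\langle\mathbf{1}\rangle$. We describe them in a way
that will also cover double box configurations.

Let $L=\C^3/\C(1,1,1)$, and let $L_1,L_2,L_3\subset L$ be the images of the coordinate axes.
They are three distinct lines in a plane. Let
$H_r=\{w\in\Z^3\mid w_s\ge0\text{ for }s\ne r\}$. Any two of the $H_r$ intersect in $\N^3$.

\begin{definition}
A \emph{frame} is a triple $\Omega$ of order filters $\Omega_r\subseteq H_r$ of $\Z^3$ such
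that
\begin{itemize}
\item $Z_r=\{w\in\Omega_r\mid w_r<0\}$ is the product of a nonempty interval in the $r$-th
coordinate and the complement in $\N^2$ of a finite Young diagram;
\item only finitely many boxes of $\N^3$ lie in exactly one $\Omega_r$.
\end{itemize}
Put $A_w=\sum_{r:\,w\in\Omega_r}L_r$. Let $\cM(\Omega)$ be the set of families
$F=(F_w)_{w\in\Z^3}$ of subspaces of $L$ such that $F_w\subseteq F_{w'}$ for $w\le w'$, and
$F_w=A_w$ for almost all $w$. The \emph{type} of $F$ is the function $w\mapsto\dim F_w$.
\end{definition}

The \emph{PT frame} is $\Omega_r=H_r\setminus C_r$. It is a frame because two cylinders have
finite intersection. Put $B_w=\sum_{r:\,w\in H_r}L_r$. The part of degree $w$ of
$(M_1\oplus M_2\oplus M_3)/\langle\mathbf{1}\rangle$ is $B_w/A_w$, and the $T_s$ act by the
maps induced by inclusion. Every $F\in\cM(\Omega)$ satisfies
$A_w\subseteq F_w\subseteq B_w$. Indeed, if $w\in\Omega_r$, then
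$F_w\supseteq F_{w-ne_r}=L_r$ for large $n$. If $w_r<0$, then making the other two
coordinates large shows that $F_w\subseteq L_r$. Hence $F\mapsto\bigoplus_wF_w/A_w$
identifies $\cM(\Omega)$ with the set of labelled box configurations.

\begin{lemma}\label{lem:types}
Let $\Omega$ be a frame. Let $d\colon\Z^3\to\{0,1,2\}$ be weakly increasing, with
$d(w)=\dim A_w$ for almost all $w$. For each $r$, one component $D_r$ of $d^{-1}(1)$ contains
almost all of $Z_r$. The other components are finite, and they form a finite set $S(d)$. The
function $d$ is a type if and only if $D_1,D_2,D_3$ are distinct. In that case the families
of type $d$ are parametrized by $(\mathbb{P}^1)^{S(d)}$.
\end{lemma}

\begin{proof}
The sets $d^{-1}(1)$ and $Z_1\cup Z_2\cup Z_3$ agree outside a large cube centred at the
origin. The part of $Z_r$ outside the cube is connected, since from any of its boxes we may
first increase the two nonnegative coordinates as far as we like. This proves the assertions
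about components. A family of subspaces of dimensions $d$ is increasing exactly when it is
constant on each component of $d^{-1}(1)$. It then lies in $\cM(\Omega)$ exactly when it
equals $L_r$ on $D_r$ for each $r$. The lines on the finite components are arbitrary.
\end{proof}

The Euler characteristic of $(\mathbb{P}^1)^{S(d)}$ is $2^{\#S(d)}$, so the set to be
enumerated is the following.

\begin{definition}
For a frame $\Omega$, let
\[
 \Conf(\Omega)=\bigsqcup_{d\text{ a type}}\{0,1\}^{S(d)}.
\]
The weight of $\xi=(d,\varepsilon)\in\Conf(\Omega)$ is
$\bq^\xi=\prod_{w=(i,j,z)}q_{i-j}^{\,|d(w)-\dim A_w|}$, and its size $|\xi|$ is the degree of
this monomial. For the PT frame we write $\PT(\lambda,\mu,\nu)=\Conf(\Omega)$.
\end{definition}

With these definitions, \eqref{eq:dtpt} is the theorem of \cite{JWY}, after a common power of
$q$ is removed from both sides. An orbifold version is due to Lin \cite{Lin}, and a
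K-theoretic version to Kuhn, Liu and Thimm \cite{KLT}. These proofs are not bijective. Recent
combinatorial work on the one-leg case can be found in \cite{ALM}.

\begin{problem}[Godar--Young \cite{GY}]\label{prob}
Prove \eqref{eq:dtpt} by a bijection when $\lambda$, $\mu$ and $\nu$ are all nonempty.
\end{problem}

\begin{theorem}\label{thm:main}
For all partitions $\lambda,\mu,\nu$, Construction~\ref{con:main} gives bijections
\begin{align}
 \DT(\lambda,\mu,\nu)&\longrightarrow\PP\times\PT(\lambda,\mu,\nu),\label{eq:main1}\\
 \DT(\lambda,\mu,\nu)\times\PT(\emptyset,\emptyset,\nu)
 &\longrightarrow\DT(\emptyset,\emptyset,\nu)\times\PT(\lambda,\mu,\nu).\label{eq:main2}
\end{align}
The first preserves the total size. The second preserves the product of the weights in all
the variables $q_k$.
\end{theorem}

\subsection{Double box configurations}

Let $a,b,c$ be positive integers. The \emph{double box frame} is
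\[
 \Omega_1=\N^3-ae_1,\qquad\Omega_2=\N^3-be_2,\qquad\Omega_3=\N^3-ce_3,
\]
and we write $\DB(a,b,c)=\Conf(\Omega)$. Here $\bigoplus_wA_w$ is the rank two reflexive
module with three generators and the single relation $(T_1^a,T_2^b,T_3^c)$. Making two
coordinates large, as above, shows that $F_w\subseteq A_w$ for all $F\in\cM(\Omega)$. Thus
$\cM(\Omega)$ is the set of graded submodules of finite codimension. Its types correspond to
the double box configurations of Gholampour, Kool and Young \cite{GKY}.

Let $\PP(b,a,c)$ be the set of plane partitions inside $[0,b)\times[0,a)\times[0,c)$. The
formula of \cite{GKY} says that $\DB(a,b,c)$ and $\PP\times\PP\times\PP(b,a,c)$ have the same
generating function by size. It was proved by wall-crossing in \cite{GK} and by condensation
in \cite{BY}. We know of no earlier bijective proof. Write $\bq^\pi[s]$ for $\bq^\pi$ with
every $q_k$ replaced by $q_{k+s}$.

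\begin{theorem}\label{thm:db}
Construction~\ref{con:db} gives a bijection
\[
 \DB(a,b,c)\longrightarrow\PP\times\PP\times\PP(b,a,c),\qquad
 \xi\longmapsto(\pi_1,\pi_2,\pi_3),
\]
such that $\bq^\xi=\bq^{\pi_1}[-a]\cdot\bq^{\pi_2}[b]\cdot\bq^{\pi_3}$.
\end{theorem}

\section{A $1:2^{\#S}$ correspondence}

A \emph{surface} is a weakly decreasing function $u\colon\Z^2\to\Zb$. We identify it with the
order ideal $U=\{(y,z)\in\Z^2\times\Z\mid z<u(y)\}$, and likewise $v$ with $V$. For a frame
$\Omega$, put
\[
 U^\circ=\Z^3\setminus(\Omega_1\cup\Omega_3),\qquad
 V^\circ=\Z^3\setminus\bigl(\Omega_2\cup(\Omega_1\cap\Omega_3)\bigr).
\]
A box $w$ lies in exactly $2-\dim A_w$ of these two ideals. Moreover,
\begin{equation}\label{eq:ends}
 Z_1\cup Z_3\subseteq V^\circ\setminus U^\circ,\qquad Z_2\subseteq U^\circ\setminus V^\circ.
\end{equation}
Let $\cP(\Omega)$ be the set of pairs of surfaces $(u,v)$ such that $U$ differs from
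$U^\circ$, and $V$ from $V^\circ$, in finitely many boxes.

\begin{definition}
For surfaces $u,v$, let $G(u,v)$ be the graph on $\Z^2$ in which $y$ and $y+e$, for
$e\in\{e_1,e_2\}$, are joined exactly when
\[
 u(y)<v(y+e).
\]
The pair $(u,v)$ is \emph{separated} if, for all large $n$, the points $(-1,n)$ and $(0,n)$
lie in different components of $G(u,v)$.
\end{definition}

\begin{construction}\label{con:pairs}
Let $(d,\varepsilon)\in\Conf(\Omega)$. Put
\[
 U=d^{-1}(0)\cup D_2\cup\bigcup_{\varepsilon(D)=0}D,\qquad
 V=d^{-1}(0)\cup D_1\cup D_3\cup\bigcup_{\varepsilon(D)=1}D,
\]
where $D$ runs over $S(d)$. This is a bijection from $\Conf(\Omega)$ to the set of separated
pairs in $\cP(\Omega)$.
\end{construction}

\begin{proof}
Comparable boxes of $d^{-1}(1)$ lie in the same component, so $U$ and $V$ are order ideals.
By \eqref{eq:ends}, the pair lies in $\cP(\Omega)$.

Conversely, let $(u,v)\in\cP(\Omega)$, and let $d(w)$ be the number of ideals among $U,V$
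that do not contain $w$. Lemma~\ref{lem:types} applies to $d$. No box of $U\setminus V$ is
comparable to a box of $V\setminus U$, so each component of $d^{-1}(1)$ lies in one of these
two sets. By \eqref{eq:ends}, $D_2\subseteq U\setminus V$ and
$D_1,D_3\subseteq V\setminus U$. Hence $d$ is a type exactly when $D_1\ne D_3$, and in that
case $(u,v)$ comes from a unique $\varepsilon$.

It remains to express $D_1\ne D_3$ in terms of $G(u,v)$. The boxes of $V\setminus U$ over a
point $y$ form a single column $u(y)\le z<v(y)$. The columns over $y$ and $y+e$ contain
adjacent boxes exactly when $u(y)<v(y+e)$. Therefore two nonempty columns lie in the same
component of $V\setminus U$ exactly when their base points are connected in $G(u,v)$.
Finally, $(-1,n,0)\in D_1$ and $(0,n,-1)\in D_3$ for all large $n$.
\end{proof}

\begin{remark}
This is a variant of the $AB$ configurations of Jenne, Webb and Young \cite{JWY}, which
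amount to placing all three infinite components in the same ideal. We move $D_2$ to the other
ideal, in the manner of the cell transfer of Lam and Pylyavskyy \cite{LP}. This choice is
what allows us to toggle every diagonal, including diagonal $0$, by a single rule.
\end{remark}

\section{The Double Toggle}

\subsection{Compatibility}

We use the language of \cite{Ino23,Ino25}. A \emph{statistic} is a function with arbitrary
values, for instance sets. A bijection $\varphi$ is \emph{compatible} with a statistic,
defined on both its domain and its codomain, if the statistic takes the same value at $x$ and
at $\varphi(x)$. Compatibility passes to composites. A compatible bijection restricts to a
bijection between the subsets on which the statistic has a prescribed value. Below, some
codomains have extra factors $\N$, and the statistics ignore these factors.

\subsection{A compatible bijection on a product of intervals}

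Let $K_t=[\alpha_t,\beta_t]\subseteq\Zb$, for $t\in\Z$, be nonempty intervals such that
\begin{itemize}
\item[(I1)] almost all $K_t$ are singletons;
\item[(I2)] $\beta_{t+2}<\alpha_t$ whenever $\alpha_t$ is finite;
\item[(I3)] the $K_t$ that are not singletons are all bounded below, or all bounded above.
\end{itemize}
On $\Pi=\prod_tK_t$ we define the set-valued statistic
\[
 \Gap(p)=\{t\in\Z\mid p_t>\beta_{t+1}\text{ and }p_{t+1}<\alpha_t\}.
\]
Call $t$ a \emph{link} if $\alpha_{t+1}<\alpha_t\le\beta_{t+1}<\beta_t$. If
$\beta_{t+1}<\alpha_t$, then $t\in\Gap(p)$ for all $p$. If $\alpha_{t+1}\ge\alpha_t$ or
$\beta_{t+1}\ge\beta_t$, then $t\in\Gap(p)$ for no $p$. So $\Gap(p)$ is determined by the
links it contains. There are finitely many links, by (I1). For a link $t$, the \emph{overlap}
\[
 O_t=K_t\cap K_{t+1}=[\alpha_t,\beta_{t+1}]
\]
has finite endpoints, and $t\in\Gap(p)$ means that $O_t$ contains neither $p_t$ nor
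$p_{t+1}$.

Fix a set $\Sigma$ of links, and let $\Pi_\Sigma$ be the set of $p\in\Pi$ for which the links
in $\Gap(p)$ are exactly those of $\Sigma$. Partition $\Z$ into \emph{blocks} by joining $t$
to $t+1$ whenever $t$ is a link outside $\Sigma$. The \emph{hull} of a block $\{f,\dots,l\}$
is the possibly empty interval $J=[\alpha,\beta]$, where
\[
 \alpha=\begin{cases}\beta_{l+1}+1&(l\in\Sigma),\\ \alpha_l&(l\notin\Sigma),\end{cases}
 \qquad
 \beta=\begin{cases}\alpha_{f-1}-1&(f-1\in\Sigma),\\ \beta_f&(f-1\notin\Sigma).\end{cases}
\]

\begin{construction}\label{con:split}
We define a bijection
\begin{equation}\label{eq:split}
 \Pi_\Sigma\longrightarrow
 \prod_{\text{blocks }\{f,\dots,l\}}\bigl(J\times O_f\times\cdots\times O_{l-1}\bigr).
\end{equation}
In each block, let $r$ be the least index with $f\le r<l$ and $p_r\notin O_r$, or let $r=l$
if there is none. Move $p_r$ to the front of the block, and keep the other coordinates in
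their order.
\end{construction}

\begin{proof}
The conditions defining $\Pi_\Sigma$ separate over the blocks. On the block $\{f,\dots,l\}$
they say that $p_t\in K_t$ for all $t$, that $p_f\le\beta$ and $p_l\ge\alpha$, and that
\begin{equation}\label{eq:occupied}
 O_t\text{ contains }p_t\text{ or }p_{t+1}\qquad(f\le t<l).
\end{equation}
If $f=l$, this says $p_f\in J$, and we are done. Let $f<l$. Both $\alpha_t$ and $\beta_t$
decrease along the block. By (I2), the overlaps $O_f,\dots,O_{l-1}$ are disjoint, and
$\alpha\le\alpha_{l-1}$ and $\beta_{f+1}\le\beta$. Thus all these overlaps lie in $J$, and
the conditions $p_f\le\beta$, $p_l\ge\alpha$ say that all coordinates of the block lie in
$J$.

By the choice of $r$, we have $p_t\in O_t$ for $f\le t<r$. If $r<l$, then
\eqref{eq:occupied} gives $p_{r+1}\in O_r$. Since the overlaps are disjoint, induction gives
$p_{t+1}\in O_t$ for $r\le t<l$. So the map takes values in the stated product.

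We have $p_r\in(\beta_{r+1},\beta_r]$ if $r<l$, and $p_r\in[\alpha_l,\beta_l]$ if $r=l$.
These intervals partition $[\alpha_l,\beta_f]$, which contains $J$. Hence an element of $J$
determines $r$. Inserting it at position $r$ into any element of
$O_f\times\cdots\times O_{l-1}$ gives a tuple that satisfies all the conditions and has this
index $r$. This is the inverse map.
\end{proof}

A \emph{half-line} is an interval with exactly one finite endpoint. Let $\mathcal{H}$ be the
set of $t$ for which $K_t$ is a half-line. Let $\Pi^{\mathrm{in}}$ be the set of $p\in\Pi$
with $p_t$ finite for all $t\in\mathcal{H}$, and $\Pi^{\mathrm{out}}$ the set of $p\in\Pi$
with $p_t$ infinite for all $t\in\mathcal{H}$.

\begin{construction}\label{con:reflect}
Let $p\in\Pi^{\mathrm{in}}$, and let $\Sigma$ be such that $p\in\Pi_\Sigma$. Apply
\eqref{eq:split}, and change each coordinate $m$ according to the factor $[\alpha,\beta]$ to
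which it belongs:
\begin{itemize}
\item if the factor is a singleton, keep $m$;
\item if both endpoints are finite, replace $m$ by $\alpha+\beta-m$;
\item if the factor is a half-line, \emph{emit} the distance from $m$ to the finite endpoint,
and replace $m$ by the infinite endpoint.
\end{itemize}
Then apply the inverse of \eqref{eq:split}, and call the result $p'$. This is a bijection
$\Pi^{\mathrm{in}}\to\N^{\mathcal{H}}\times\Pi^{\mathrm{out}}$ compatible with $\Gap$. If $n$
is the sum of the emitted numbers, then
\begin{equation}\label{eq:sum}
 \sum\nolimits^*p_t+\sum\nolimits^*p'_t=\sum\nolimits^*\alpha_t+\sum\nolimits^*\beta_t\pm n.
\end{equation}
Here $\sum^*$ runs over the $t$ for which $K_t$ is not a singleton, and omits infinite terms.
The sign is that of the infinite endpoints of the half-lines.
\end{construction}

\begin{proof}
A singleton $K_t$ forms its own block and is its own hull. If $\beta_t=+\infty$, then $t-1$
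is not a link, so $t$ is the first index of its block. Likewise, if $\alpha_t=-\infty$, then
$t$ is the last. By (I3), a block contains at most one index $t\in\mathcal{H}$, and its hull
is a half-line exactly when it contains one. Since overlaps are bounded, $p_t$ is then
infinite exactly when the coordinate in the hull is infinite. The three rules therefore give
a bijection
$\Pi_\Sigma\cap\Pi^{\mathrm{in}}\to\N^{\mathcal{H}}\times(\Pi_\Sigma\cap\Pi^{\mathrm{out}})$
for each $\Sigma$. This proves bijectivity and compatibility.

The map \eqref{eq:split} only permutes coordinates. So \eqref{eq:sum} holds if its right-hand
side is computed from the endpoints of the factors in \eqref{eq:split}. These are the
endpoints of the $K_t$, except that for each $t\in\Sigma$ the two numbers
$\alpha_t,\beta_{t+1}$ are replaced by $\beta_{t+1}+1,\alpha_t-1$. The sum is the same.
\end{proof}

\begin{example}
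Suppose that $K_0=[4,9]$, $K_1=[1,6]$ and $K_2=[-2,2]$ are the only intervals that are not
singletons. Then $O_0=[4,6]$ and $O_1=[1,2]$. For $(p_0,p_1,p_2)=(8,6,1)$ we have
$\Sigma=\emptyset$, and the block $\{0,1,2\}$ has hull $[-2,9]$. The construction gives
\[
 (8,6,1)\mapsto(8;6,1)\mapsto(-1;4,2)\mapsto(4,2,-1).
\]
\end{example}

\subsection{Toggling a pair of surfaces}

Fix a diagonal $k$. Its points are $y_s=(k+s,s)$ for $s\in\Z$. Between $y_s$ and $y_{s+1}$
lies the pair
\[
 P_s=\{y_s+e_1,\ y_s+e_2\},
\]
and these pairs partition the union of diagonals $k-1$ and $k+1$. If the entries of a surface
$h$ off diagonal $k$ are kept fixed, then the entries $h(y_s)$ can be chosen independently in
their \emph{ranges} $[\max h(P_s),\min h(P_{s-1})]$. For a pair $(u,v)$, we shift these
ranges and interleave them:
\begin{align*}
 p_{2s}&=v(y_s)-s,&K_{2s}&=[\max v(P_s)-s,\ \min v(P_{s-1})-s],\\
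 p_{2s+1}&=u(y_s)-s,&K_{2s+1}&=[\max u(P_s)-s,\ \min u(P_{s-1})-s].
\end{align*}
Condition (I2) always holds, because $\min h(P_s)\le\max h(P_s)$. We say that $(u,v)$ is
\emph{ready at $k$} if (I1) and (I3) hold and $p\in\Pi^{\mathrm{in}}$.

\begin{definition}
Let $(u,v)$ be ready at $k$. The \emph{double toggle at $k$} applies
Construction~\ref{con:reflect} to $p$ and leaves all entries off diagonal $k$ unchanged. It
produces a pair of surfaces $(u',v')$ and emits one number for each range that is a
half-line.
\end{definition}

When there are no links, each entry is reflected in its own range or sent to infinity. This
is the \emph{ordinary toggle}, which goes back to Bender and Knuth \cite{BK}, Fomin
\cite{Fom} and Pak \cite{Pak}. The next proposition is the reason for modifying it.

\begin{proposition}\label{prop:conn}
Two points off diagonal $k$ are connected in $G(u,v)$ if and only if they are connected in
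$G(u',v')$. In particular, $(u,v)$ is separated if and only if $(u',v')$ is.
\end{proposition}

\begin{proof}
Call $y_s$ \emph{passable} if it has an edge to $P_{s-1}$ and an edge to $P_s$. This means
\[
 \min u(P_{s-1})<v(y_s)\quad\text{and}\quad u(y_s)<\max v(P_s),
\]
that is, $2s\in\Gap(p)$. So the two graphs have the same passable points.

Call $P_s$ \emph{bridged} if both its points are joined to $y_s$, or both are joined to
$y_{s+1}$. Put $m=\min v(P_s)$ and $M=\max u(P_s)$. Then $P_s$ is bridged exactly when
\[
 u(y_s)<m\quad\text{or}\quad M<v(y_{s+1}).
\]
If $m$ and $M$ are finite, this says $2s+1\notin\Gap(p)$. The remaining cases are as follows.
\begin{itemize}
\item If $m=-\infty$, then $v(y_{s+1})=-\infty$, and if $M=+\infty$, then $u(y_s)=+\infty$.
The same holds for $(u',v')$, and $P_s$ is bridged in neither graph.
\item If $m=+\infty$ and $M<+\infty$, then $u(y_s)<+\infty$ because $p\in\Pi^{\mathrm{in}}$,
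and $v'(y_{s+1})=+\infty$ because $p'\in\Pi^{\mathrm{out}}$. So $P_s$ is bridged in both
graphs.
\item If $M=-\infty$ and $m>-\infty$, then in the same way $v(y_{s+1})>-\infty$ and
$u'(y_s)=-\infty$. So $P_s$ is bridged in both graphs.
\end{itemize}
Hence the two graphs have the same bridged pairs.

The edges that avoid diagonal $k$ are the same in both graphs, and no edge joins two points
of that diagonal. It therefore suffices to take a path $y,y_s,\tilde y$ with $y\ne\tilde y$
in one graph, and to connect $y$ to $\tilde y$ in the other. If $\{y,\tilde y\}$ is $P_{s-1}$
or $P_s$, then this pair is bridged, and we are done. Otherwise, say $y\in P_{s-1}$ and
$\tilde y\in P_s$, so that $y_s$ is passable. Choose $y^-\in P_{s-1}$ minimizing $u$ and
$y^+\in P_s$ maximizing $v$. Since $y_s$ is passable, it is joined to $y^-$ and $y^+$ in both
graphs. In the first graph we see that $y=y^-$ or $P_{s-1}$ is bridged, and that
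$\tilde y=y^+$ or $P_s$ is bridged. So $y,y^-,y^+,\tilde y$ are connected in the other graph
too.

The last assertion follows because $(-1,n)$ and $(0,n)$ are off diagonal $k$ for large $n$.
\end{proof}

\begin{remark}
For a single link, Construction~\ref{con:split} mirrors the rule of Chari and Pressley
\cite{CP} for the tensor product of two strings in special position. Operators on pairs of
tableaux that preserve a connectivity pattern also occur in the Temperley--Lieb crystals of
Nguyen and Pylyavskyy \cite{NP}. These two works suggested the form of the double toggle,
although we use no result from them.
\end{remark}

\subsection{Weights}

Every surface $h$ below has a \emph{floor} $h_*\in\Z$, meaning that on each diagonal almost
all finite entries equal $h_*$. The floor is $0$ unless we say otherwise. For a pair $(u,v)$,
let $\sigma_k$ be the sum of all finite values of $u(y)-u_*$ and $v(y)-v_*$ on diagonal $k$.
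In all our cases $\sigma_k=\sigma_{k-1}$ for almost all $k$. Introduce variables $x_k$ with
$q_k=x_k/x_{k+1}$, and put
\[
 \wt(u,v)=\prod_{k\in\Z}x_k^{\sigma_k-\sigma_{k-1}}.
\]
Adding a box on diagonal $k$ to $U$ or to $V$ multiplies $\wt$ by $q_k$.

To follow $\wt$ through a sequence of toggles, place a \emph{token} $x_k$ at each position
$k$ at the start. Let a toggle at $k$ exchange the tokens at positions $k$ and $k+1$. At any
time, the \emph{current weight} is
$\prod_k(\text{token at position }k)^{\sigma_k-\sigma_{k-1}}$, computed from the current
pair.

\begin{lemma}\label{lem:wt}
Suppose that the tokens at positions $k$ and $k+1$ are $x$ and $\tilde x$, and that we apply
the double toggle at $k$. With $n$ and the sign as in \eqref{eq:sum},
\[
 (\text{current weight before})=(x/\tilde x)^{\pm n}\cdot(\text{current weight after}).
\]
\end{lemma}

\begin{proof}
Equation~\eqref{eq:sum} is unaffected if we translate $K_t$, $p_t$ and $p'_t$ by a common
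integer, for any $t$. So we may undo the shifts by $s$ and subtract the floors. We may then
include the finite singletons, which contribute equally to both sides. Each entry on
diagonals $k\pm1$ occurs exactly once as an endpoint of a range. Hence
\[
 \sigma_k+\sigma'_k=\sigma_{k-1}+\sigma_{k+1}\pm n.
\]
The exponent of $x$ changes from $\sigma_k-\sigma_{k-1}$ to
$\sigma_{k+1}-\sigma'_k=\sigma_k-\sigma_{k-1}\mp n$. The exponent of $\tilde x$ changes by
the opposite amount, and the other exponents do not change.
\end{proof}

\section{A Decomposition on the PT side}

Fix $\lambda$ and $\mu$, and write $\cP_\nu=\cP(\Omega)$ for the PT frame. Its reference pair
is
\[
 u^\circ(i,j)=\begin{cases}+\infty&(j<0),\\ -\infty&((i,j)\in\N^2\setminus\nu),\\
 \lambda_j&(\text{otherwise}),\end{cases}
 \qquad
 v^\circ(i,j)=\begin{cases}+\infty&(i<0),\\ \min(\lambda_j,\mu_i)&((i,j)\in\N^2\setminus\nu),\\
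 \mu_i&(\text{otherwise}).\end{cases}
\]
Types of the PT frame satisfy $d(w)\ge\dim A_w$. So if $\xi$ corresponds to $(u,v)$ under
Construction~\ref{con:pairs}, then
\begin{equation}\label{eq:ptwt}
 \bq^\xi=\wt(u^\circ,v^\circ)/\wt(u,v).
\end{equation}

To a partition $\kappa$ we attach the positions
\begin{equation}\label{eq:positions}
 \kappa'_j-j\quad(j\in\N),\qquad i+1-\kappa_i\quad(i\in\N).
\end{equation}
Adding to $\kappa$ a point $(i,j)$ on diagonal $k$ changes $\kappa'_j-j$ from $k$ to $k+1$
and $i+1-\kappa_i$ from $k+1$ to $k$, and changes nothing else. By induction,
\eqref{eq:positions} lists every integer exactly once. For our fixed $\nu$, we name the
tokens
\[
 X_j=x_{\nu'_j-j},\qquad Y_i=x_{i+1-\nu_i}.
\]
If we pass from $\nu$ to $\kappa$ one point at a time, toggling the diagonal of each point,
then $X_j$ and $Y_i$ arrive at the positions \eqref{eq:positions}. Define
\[
 \hk(i,j)=\begin{cases}Y_i/X_j&((i,j)\in\nu),\\ X_j/Y_i&((i,j)\in\N^2\setminus\nu).\end{cases}
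\]
If $(i,j)\in\nu$, then $i+1-\nu_i\le i-j<\nu'_j-j$. Otherwise
$\nu'_j-j\le i-j<i+1-\nu_i$. In both cases $\hk(i,j)=x_k/x_l=q_k\cdots q_{l-1}$ for some
$k<l$. We call $l-k$ the \emph{hook length} of $(i,j)$. For an array $n$, write
$\hk^n=\prod_y\hk(y)^{n(y)}$.

\begin{definition}
The set $\Core(\lambda,\mu)$ consists of the sequences of partitions
\[
 \gamma=(\cdots\succ\gamma^{-2}\succ\gamma^{-1}\succ\gamma^0\prec\gamma^1\prec\gamma^2\prec\cdots)
\]
with $\gamma^{-k}=\lambda$ and $\gamma^k=\mu$ for all large $k$. We put
\[
 m_\nu(\gamma)=\prod_{j\ge0}X_j^{|\gamma^{-j-1}|-|\gamma^{-j}|}
 \prod_{i\ge0}Y_i^{-(|\gamma^{i+1}|-|\gamma^i|)}.
\]
\end{definition}

\begin{construction}\label{con:pt}
We construct a bijection
\[
 \PT(\lambda,\mu,\nu)\longrightarrow\Arr(\nu)\times\Core(\lambda,\mu),\qquad
 \xi\longmapsto(n,\gamma).
\]
Let $(u,v)$ be the separated pair of $\xi$. Go through the points $y$ of $\nu$ in decreasing
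lexicographic order. For each, apply the double toggle at the diagonal of $y$, and let $n(y)$
be the emitted number. Let $(\bar u,\bar v)$ be the final pair. Let $g$ be the function equal
to $\bar u$ for $i<0$ and to $\bar v$ for $i\ge0$, and let $\gamma^k$ list the finite entries
of $g$ on diagonal $k$. Then
\begin{equation}\label{eq:ptdec}
 \wt(u,v)^{-1}=\hk^n\cdot m_\nu(\gamma).
\end{equation}
\end{construction}

\begin{proof}
Let $y=(i,j)$ be a maximal point of a partition $\kappa$, and let $k=i-j$, so that $y=y_j$.
Consider a pair in $\cP_\kappa$ or in $\cP_{\kappa\setminus\{y\}}$. For its first surface,
the range at $y_s$ is $\{+\infty\}$ for $s<0$, has finite endpoints for $0\le s<j$, is a
half-line $[-\infty,\beta]$ for $s=j$, and is $\{-\infty\}$ for $s>j$. For its second
surface, the range is $\{+\infty\}$ if $k+s<0$, and otherwise has finite endpoints. It is
$\{0\}$ for large $s$. Thus (I1) and (I3) hold, and there is exactly one half-line.

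Once the entries off diagonal $k$ are fixed, the tuples in $\Pi^{\mathrm{in}}$ are exactly
those that give pairs in $\cP_\kappa$. The tuples in $\Pi^{\mathrm{out}}$ are exactly those
that give pairs in $\cP_{\kappa\setminus\{y\}}$. So the double toggle is a bijection
$\cP_\kappa\to\N\times\cP_{\kappa\setminus\{y\}}$. The composite
$\cP_\nu\to\Arr(\nu)\times\cP_\emptyset$ restricts to a bijection on separated pairs, by
Proposition~\ref{prop:conn}.

Now let $(\bar u,\bar v)\in\cP_\emptyset$. All edges inside the quadrant $\{i<0,\ j\ge0\}$
are present in $G(\bar u,\bar v)$, since $\bar u$ is finite and $\bar v=+\infty$ there. All
edges inside $\N^2$ are present, since $\bar u=-\infty$ and $\bar v$ is finite there. Points
with $j<0$ are isolated, since $\bar u=+\infty$ there. So the pair is separated exactly when
no edge joins the two quadrants, that is, when $\bar u(-1,j)\ge\bar v(0,j)$ for all $j\ge0$.
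This says that $g$ is a surface.

The function $g$ determines the pair, and it is infinite exactly on $\{i<0,\ j<0\}$. It is a
surface exactly when its diagonals interlace as in the definition of $\Core(\lambda,\mu)$.
Agreement with the reference pair at almost all points says that each $\gamma^k$ is eventually
zero, and that $\gamma^{-k}=\lambda$ and $\gamma^k=\mu$ for large $k$. Hence the separated
pairs in $\cP_\emptyset$ correspond bijectively to the cores.

When $(i,j)$ is removed, the tokens at positions $k,k+1$ are $Y_i,X_j$, and the sign in
Lemma~\ref{lem:wt} is negative. This step contributes $\hk(i,j)^{-n(i,j)}$. At the end, $X_j$
is at position $-j$, $Y_i$ is at position $i+1$, and $\sigma_k=|\gamma^k|$. So the final
current weight is $m_\nu(\gamma)^{-1}$. This proves \eqref{eq:ptdec}.
\end{proof}

\section{A Decomposition on the DT side}

The decomposition in this section is the bijective form of the vertex operator computation of
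Okounkov, Reshetikhin and Vafa \cite{ORV}, and the method is that of Godar and Young
\cite{GY}. We give the details in our notation, in a form that Section~8 can reuse.

\subsection{Rises and falls}

Call a surface $h$ \emph{plain} if each diagonal consists of a nonempty run of entries
$+\infty$ followed by finite entries, which eventually equal the floor $h_*$. The finite
entries on diagonal $k$, minus $h_*$, form a partition $h^k$, the $k$-th \emph{slice}.

The points of diagonals $k-1$ and $k$ form a chain in $\Z^2$. We call \emph{step $k$} a
\emph{rise} if the first finite entry of this chain lies on diagonal $k$, and a \emph{fall}
otherwise. Monotonicity along the chain says that $h^{k-1}\prec h^k$ for a rise, and that
$h^{k-1}\succ h^k$ for a fall. Thus a plain surface with given floor and given infinite
entries is the same as a sequence of partitions satisfying these relations. A step is
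\emph{empty} if $h^{k-1}=h^k$.

\begin{lemma}\label{lem:steps}
Let $u$ be plain, and let $v$ be plain or identically $-\infty$. In the latter case, ignore
$v$ in what follows. Suppose that in neither surface step $k$ is a fall and step $k+1$ a
rise.
\begin{enumerate}
\item The pair is ready at $k$. In each surface, the toggle at $k$ exchanges the kinds of
steps $k$ and $k+1$. A surface has a half-line among its ranges exactly when these steps are
a rise and a fall. It then has just one, with endpoint $+\infty$.
\item If step $k$ is an empty rise in both surfaces, then all emitted numbers are $0$, and
each new slice $k$ equals the old slice $k+1$. If step $k+1$ is an empty fall in both
surfaces, then all emitted numbers are $0$, and each new slice $k$ equals the old slice
$k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y_s$ carry the first finite entry of $h$ on diagonal $k$. Step $k$ is a rise exactly
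when $h(y_s-e_1)=+\infty$, and step $k+1$ is a fall exactly when $h(y_s-e_2)=+\infty$. At
least one of these holds, so all ranges before $y_s$ are $\{+\infty\}$. The range at $y_s$ is
a half-line if both hold, and is bounded otherwise. Later ranges are bounded, and almost all
of them are singletons. If the entry at $y_s$ becomes $+\infty$, the two steps become a fall
and a rise. This proves (1).

Suppose that step $k$ is an empty rise. Every allowed slice $k$ contains $h^{k-1}=h^k$, so
$p_t=\alpha_t$ for all $t$. Now \eqref{eq:sum} reads $\sum(p'_t-\beta_t)=n$, where the sum
runs over the bounded intervals. Hence $n=0$ and $p'_t=\beta_t$ for all $t$. So the new slice
is the largest allowed one. After the toggle, step $k+1$ is a rise, so every allowed slice is
contained in $h^{k+1}$. The slice $h^{k+1}$ is itself allowed, because $h^{k-1}=h^k$ and the
new step $k$ has the kind of the old step $k+1$. The case of an empty fall is the mirror
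image.
\end{proof}

\subsection{Filling the quadrant}

Regard $\pi\in\DT(\lambda,\mu,\nu)$ as the surface that records the heights of its columns,
with the value $+\infty$ on $\nu$ and outside $\N^2$. Then $\DT(\lambda,\mu,\nu)$ is the set
of plain surfaces with these infinite entries such that $\pi^k=\lambda$ and $\pi^{-k}=\mu$
for all large $k$. We pair $\pi$ with the constant surface $-\infty$. There are then no
links, so all toggles are ordinary. We have
\begin{equation}\label{eq:dtwt}
 \bq^\pi=\wt(\pi)/\wt(\pi^\circ).
\end{equation}

\begin{construction}\label{con:dt}
We construct a bijection
\[
 \DT(\lambda,\mu,\nu)\longrightarrow\Arr(\N^2\setminus\nu)\times\Core(\lambda,\mu),\qquad
 \pi\longmapsto(n,\gamma),
\]
such that
\begin{equation}\label{eq:dtdec}
 \wt(\pi)=\hk^n\cdot m_\nu(\gamma).
\end{equation}
In round $N=1,2,\dots$, go through the points
\[
 (0,N-1),\dots,(N-2,N-1),\quad(N-1,0),\dots,(N-1,N-1),
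\]
skipping those in $\nu$. For each point $y$, toggle its diagonal and let $n(y)$ be the
emitted number. For large $N$, the slices $-N,\dots,N$ after round $N$ read
\begin{equation}\label{eq:valley}
 \mu=\tau^0\succ\tau^1\succ\cdots\succ\tau^N=\rho^N\prec\cdots\prec\rho^1\prec\rho^0=\lambda.
\end{equation}
The terms $\tau^i$ and $\rho^j$ do not depend on $N$, and both sequences are eventually equal
to the same partition $\eta$.

It remains to reverse the two chains. Let $R$ be least with $\rho^R=\eta$. Apply ordinary
toggles to the chain $\rho^0\succ\cdots\succ\rho^R$ at the terms numbered
$1;\ 2,1;\ \dots;\ R-1,\dots,1$, in this order. Call the resulting chain
$\gamma^{-R}\succ\cdots\succ\gamma^0$, and put $\gamma^k=\lambda$ for $k<-R$. Obtain
$\gamma^1,\gamma^2,\dots$ from $\tau$ in the same way.
\end{construction}

\begin{proof}
When $y$ is reached, it is a minimal point with a finite entry. By Lemma~\ref{lem:steps}(1),
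the toggle makes this entry $+\infty$ and emits one number. Take $N$ with
$\nu\subseteq[0,N)^2$, and let $\DT_N$ be the set of $\pi$ with $\pi^k=\lambda$ and
$\pi^{-k}=\mu$ for all $k\ge N$. The first $N$ rounds touch only the diagonals $|k|<N$. They
therefore give a bijection from $\DT_N$ to the set of pairs consisting of an array on
$[0,N)^2\setminus\nu$ and a sequence \eqref{eq:valley}.

For $\pi\in\DT_N$, round $N+1$ moves an empty rise from position $-N$ to position $0$, and
then an empty fall from position $N+1$ to position $0$. By Lemma~\ref{lem:steps}(2), it emits
only zeros and extends \eqref{eq:valley} by $\tau^{N+1}=\rho^{N+1}=\rho^N$. So the bijections
for different $N$ extend one another. Their union is a bijection from $\DT(\lambda,\mu,\nu)$
to the set of triples $(n,\rho,\tau)$, where $n$ is finitely supported and $\rho,\tau$ are
chains starting at $\lambda,\mu$ with a common limit.

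When $(i,j)$ is added, the tokens at positions $k,k+1$ are $X_j,Y_i$, and the sign in
Lemma~\ref{lem:wt} is positive. After round $N$, for $i,j<N$, the token $X_j$ is at position
$N-j$ and $Y_i$ is at position $i+1-N$. Hence
\[
 \wt(\pi)=\hk^n\prod_jX_j^{|\rho^j|-|\rho^{j+1}|}\prod_iY_i^{-(|\tau^i|-|\tau^{i+1}|)}.
\]
A toggle at an inner term of a decreasing chain is an involution. It exchanges the two
adjacent differences of sizes, by Lemma~\ref{lem:wt} with $n=0$. The chosen sequence of
toggles reverses the list of differences, so
$|\gamma^{-j-1}|-|\gamma^{-j}|=|\rho^j|-|\rho^{j+1}|$ for all $j$. In particular $R$ can be
read from $\gamma$, and the reversal is a bijection. The same holds for $\tau$, and
\eqref{eq:dtdec} follows.
\end{proof}

\section{The bijection between the DT side and the PT side}

We first check that the two decompositions are normalized in the same way.

\begin{proposition}\label{prop:norm}
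Put $\bq^\gamma=m_\nu(\gamma)/\wt(\pi^\circ)$. Then $\bq^\pi=\hk^n\cdot\bq^\gamma$ in
Construction~\ref{con:dt}, and $\bq^\xi=\hk^n\cdot\bq^\gamma$ in Construction~\ref{con:pt}.
\end{proposition}

\begin{proof}
The first formula follows from \eqref{eq:dtwt} and \eqref{eq:dtdec}. Give $x_k$ degree $-k$,
so that each $q_k$ has degree $1$ and each $\hk(y)$ has positive degree. The only element of
size $0$ in $\DT(\lambda,\mu,\nu)$ is $\pi^\circ$. So it corresponds to $(0,\gamma^\circ)$,
where $\gamma^\circ$ is the unique core for which $m_\nu$ has least degree. In particular
$\wt(\pi^\circ)=m_\nu(\gamma^\circ)$.

The family $F=A$ gives an element of $\PT(\lambda,\mu,\nu)$ of weight $1$, and no element has
smaller size. By \eqref{eq:ptwt} and \eqref{eq:ptdec}, it also corresponds to
$(0,\gamma^\circ)$. Therefore $\wt(u^\circ,v^\circ)\,m_\nu(\gamma^\circ)=1$, which gives the
second formula.
\end{proof}

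The hook identity behind the next construction is due to Bessenrodt \cite{Bes}.

\begin{construction}\label{con:hooks}
We construct a bijection $\N^2\setminus\nu\to\N^2\sqcup\nu$ that preserves hook lengths,
where the copy of $\N^2$ on the right carries the hook lengths $i+j+1$ of the empty partition.

Mark each integer $k$ with $X$ or $Y$, according as $x_k$ is some $X_j$ or some $Y_i$. Fix
$h\ge1$. The points of $\N^2\setminus\nu$ of hook length $h$ correspond to the pairs
$(k,k+h)$ marked $XY$. Those of $\nu$ correspond to the pairs marked $YX$. Read the marks
along one residue class modulo $h$, in increasing order. They are $X$ for all sufficiently
negative $k$ and $Y$ for all sufficiently large $k$, so the changes of mark form a sequence
\[
 XY,\ YX,\ XY,\ \dots,\ YX,\ XY.
\]
For the empty partition there is exactly one change in each class. Match the first $XY$ with
that change, and match every later $XY$ with the $YX$ just before it.
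\end{construction}

\begin{construction}\label{con:main}
The set $\Core(\emptyset,\emptyset)$ has a single element. So Constructions~\ref{con:dt}
and~\ref{con:pt} identify
\[
 \PP\text{ with }\Arr(\N^2),\qquad
 \DT(\emptyset,\emptyset,\nu)\text{ with }\Arr(\N^2\setminus\nu),\qquad
 \PT(\emptyset,\emptyset,\nu)\text{ with }\Arr(\nu).
\]
We define \eqref{eq:main1} as the composite
\begin{align*}
 \DT(\lambda,\mu,\nu)
 &\longrightarrow\Arr(\N^2\setminus\nu)\times\Core(\lambda,\mu)
 &&\text{(Construction~\ref{con:dt})}\\
 &\longrightarrow\Arr(\N^2)\times\Arr(\nu)\times\Core(\lambda,\mu)
 &&\text{(Construction~\ref{con:hooks})}\\
 &\longrightarrow\PP\times\PT(\lambda,\mu,\nu)
 &&\text{(inverses of Constructions~\ref{con:dt} and~\ref{con:pt})}.
\end{align*}
We define \eqref{eq:main2} by identifying both of its sides with
$\Arr(\N^2\setminus\nu)\times\Arr(\nu)\times\Core(\lambda,\mu)$.
\end{construction}

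\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each map above is a bijection. By Proposition~\ref{prop:norm}, Constructions~\ref{con:dt}
and~\ref{con:pt} preserve weights in all the $q_k$, if an array $n$ has weight $\hk^n$ and a
core has weight $\bq^\gamma$. The single element of $\Core(\emptyset,\emptyset)$ has weight
$1$. This proves the claim about \eqref{eq:main2}. Construction~\ref{con:hooks} preserves the
degree of $\hk^n$, so \eqref{eq:main1} preserves size.
\end{proof}

\begin{remark}
Let $N=|\pi|+|\lambda|+|\mu|+|\nu|+1$. Then $\pi\in\DT_N$, since a box added beyond this
range would force more than $|\pi|$ added boxes behind it. The array assigned to the factor
$\PP$ is supported on hook lengths at most $|\pi|$. So the image of $\pi$ is computed with
$O(N^2)$ ordinary toggles and exactly $|\nu|$ inverse double toggles.
\end{remark}

\section{The bijection for double box configurations}

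For the double box frame, $u^\circ$ equals $0$ on $\{-a\le i<0,\ j\ge0\}$, equals $-c$ on
$\N^2$, and is $+\infty$ elsewhere. The surface $v^\circ$ equals $0$ on
$\{i\ge0,\ j\ge-b\}$ and is $+\infty$ elsewhere. We take the floors $u_*=-c$ and $v_*=0$.
Then $\cP(\Omega)$ consists of the pairs of plain surfaces with these infinite entries such
that, for some $N\ge1$,
\begin{equation}\label{eq:level}
 (u^k,v^k)=\bigl((c^a),\emptyset\bigr)\quad(k\le-a-N),\qquad
 (u^k,v^k)=(\emptyset,\emptyset)\quad(k\ge b+N).
\end{equation}
Here $(c^a)$ has $a$ parts equal to $c$. Types now satisfy $d(w)\le\dim A_w$, so
$\bq^\xi=\wt(u,v)/\wt(u^\circ,v^\circ)$.

The steps $k\le-a$ are rises in both surfaces, and we call them \emph{double rises}. The
steps $k>b$ are \emph{double falls}. The $a+b$ steps between them are falls of $u$ and rises
of $v$, and we call them \emph{mixed}. We think of each step as travelling with its token.

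\begin{construction}\label{con:db}
Let $(u,v)$ be the separated pair of $\xi\in\DB(a,b,c)$. In round $N=1,2,\dots$, apply double
toggles at
\[
 -a-N+1,\ -a-N+2,\ \dots,\ b-1,\qquad\text{and then at}\qquad b+N-1,\ b+N-2,\ \dots,\ -a.
\]
When the tokens $x_k$ and $x_l$ cross, with $k<l$, the surface $u$ has a half-line if
$k\le-a<l$, and $v$ has one if $k\le b<l$. Record the corresponding emitted numbers as
$n_1(k,l)$ and $n_2(k,l)$. Let $\pi_1$ and $\pi_2$ be the plane partitions whose arrays under
Construction~\ref{con:dt} are
\[
 (i,j)\mapsto n_1(-a-j,\,-a+i+1)\qquad\text{and}\qquad(i,j)\mapsto n_2(b-j,\,b+i+1).
\]
Finally, let $(\bar u,\bar v)$ be the pair after round $N$, for any $N$ satisfying
\eqref{eq:level}, and put
\[
 \pi_3(i,j)=\bar u(N+i,N+j)+c\qquad(0\le i<b,\ 0\le j<a).
\]
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:db}]
Round $N$ moves one double rise to the right, past $N-1$ double falls and the mixed steps. It
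then moves one double fall to the left, past $N$ double rises and the mixed steps. So
Lemma~\ref{lem:steps} applies to every toggle. After round $N$, the positions
$-a-N<k\le b+N$ hold, in order, $N$ double falls, the mixed steps in their original places,
and $N$ double rises. Each pair of these steps of different kinds has crossed exactly once.

Fix $N$, and consider all pairs satisfying \eqref{eq:level}, separated or not. The first $N$
rounds map them bijectively to the triples consisting of $n_1$ and $n_2$, with indices in
$(-a-N,b+N]$, and a final pair. The final pair is an arbitrary pair of plain surfaces with
the new order of steps that satisfies \eqref{eq:level}. By Proposition~\ref{prop:conn}, the
initial pair is separated exactly when the final pair is.

We now describe the final pairs. The finite entries of $\bar u$ and of $\bar v$ occupy
\[
 \{i\ge-a,\ j\ge N\}\cup\{i\ge N+b,\ j\ge0\}\qquad\text{and}\qquad
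 \{i\ge0,\ j\ge N+a\}\cup\{i\ge N,\ j\ge-b\},
\]
respectively. The slices of $\bar v$ fall from $\emptyset$ and then rise to $\emptyset$, so
all its finite entries are $0$. The slices of $\bar u$ fall from $(c^a)$ on diagonal $-a-N$
to $\emptyset$ on diagonal $b$, and then stay empty. Therefore $\bar u=0$ on
$\{-a\le i<0,\ j\ge N\}$, and $\bar u=-c$ on the quadrants $Q=\{i\ge0,\ j\ge N+a\}$ and
$\{i\ge N+b,\ j\ge0\}$. On the remaining rectangle $[0,N+b)\times[N,N+a)$, the function
$\bar u$ is an arbitrary weakly decreasing array with entries in $[-c,0]$.

The points where $\bar u$ is finite and $\bar v=+\infty$ form the set
\[
 E=\{-a\le i<0,\ j\ge N\}\cup\bigl([0,N)\times[N,N+a)\bigr).
\]
All edges inside $E$ and all edges inside $Q$ are present in $G(\bar u,\bar v)$. For large
$n$ we have $(-1,n)\in E$ and $(0,n)\in Q$. Let $y^*=(N-1,N+a-1)$.
\begin{itemize}
\item If $\bar u(y^*)<0$, then $y^*\in E$ is joined to $y^*+e_2\in Q$. The pair is not
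separated.
\item If $\bar u(y^*)=0$, then $\bar u=0$ on all of $E$. If $y\in E$ and $y+e\notin E$, then
$\bar v(y+e)=0=\bar u(y)$. If $y\notin E$ and $y+e\in E$, then $\bar u(y)=+\infty$. So no
edge leaves $E$, and the pair is separated.
\end{itemize}
Thus the separated final pairs correspond bijectively to the arrays $\pi_3\in\PP(b,a,c)$.

If \eqref{eq:level} holds for $N$, then round $N+1$ moves only empty steps. By
Lemma~\ref{lem:steps}(2), it emits only zeros, and it returns the slices $-a,\dots,b$ to
their places. So $\pi_3$ does not change. The bijections for different $N$ therefore extend
one another, and their union is a bijection $\xi\mapsto(n_1,n_2,\pi_3)$, where $n_1$ and
$n_2$ are arbitrary finitely supported arrays.

In a separated final pair only the mixed steps can be nonempty, and their tokens are in their
original places. So the final current weight is $\wt(\bar u,\bar v)$. If $\pi_3$ is empty,
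then $(\bar u,\bar v)$ has the same slices as $(u^\circ,v^\circ)$. Hence
$\wt(\bar u,\bar v)=\bq^{\pi_3}\,\wt(u^\circ,v^\circ)$ in general. Lemma~\ref{lem:wt} now
gives
\[
 \bq^\xi=\prod_{k\le-a<l}(x_k/x_l)^{n_1(k,l)}\cdot
 \prod_{k\le b<l}(x_k/x_l)^{n_2(k,l)}\cdot\bq^{\pi_3}.
\]
For the empty partition, $\hk(i,j)=x_{-j}/x_{i+1}$. By Proposition~\ref{prop:norm}, the two
products are $\bq^{\pi_1}[-a]$ and $\bq^{\pi_2}[b]$.
\end{proof}

\section{A Full Example}

Let $\lambda=\mu=\nu=(1)$. With rows indexed by $i$ and columns by $j$, consider
\[
 \pi=\begin{matrix}\infty&2&1&1&\cdots\\3&1&1&0&\cdots\\1&0&0&0&\cdots\\1&0&0&0&\cdots\\
 \vdots&\vdots&\vdots&\vdots&\end{matrix}
 \qquad\qquad\bq^\pi=q_{-1}^2q_0q_1^2,\qquad|\pi|=5.
\]
Here $\pi\in\DT_2$. Construction~\ref{con:dt} changes the slices as follows:
\[
\begin{array}{c|ccccc|c}
 &k=-2&k=-1&k=0&k=1&k=2&\text{emitted}\\ \hline
 \text{start}&(1)&(2,1)&(1)&(3)&(1)&\\
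 y=(0,1)&(1)&\emptyset&(1)&(3)&(1)&1\\
 y=(1,0)&(1)&\emptyset&(1)&(1)&(1)&2\\
 y=(1,1)&(1)&\emptyset&\emptyset&(1)&(1)&0
\end{array}
\]
After reversing the chains, we have $\gamma^{-1}=\gamma^0=\emptyset$ and $\gamma^k=(1)$ for
all other $k$.

The integers $-1,0,1,2$ are marked $X,Y,X,Y$. So Construction~\ref{con:hooks} sends $(0,1)$
to the corner of $\N^2$, and $(1,0)$ to the only point of $\nu$. The plane partition $\pi'$
is therefore a single box, and the array on $\nu$ has the entry $2$.

It remains to undo one double toggle at $k=0$. The core gives a pair with $\bar u(-1,0)=0$,
$\bar v(0,-1)=1$ and $\bar v=0$ on $\N^2$. Thus
\[
 K_0=[0,1],\qquad K_1=[-\infty,0],\qquad(p'_0,p'_1)=(0,-\infty).
\]
The index $0$ is a link with $O_0=\{0\}$, and it is not in $\Gap(p')$. The block $\{0,1\}$
has hull $[-\infty,1]$, so the coordinate in the hull was $1-2=-1$. This gives
$(p_0,p_1)=(0,-1)$, that is, $v(0,0)=0$ and $u(0,0)=-1$.

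Comparing with $(u^\circ,v^\circ)$, we find that $\xi$ has the boxes $(-1,0,0)$ and
$(0,0,-1)$, and a box of multiplicity two at the origin. In the terms of \cite{PT}, the last
is an unlabelled box of type III. As required, $|\pi'|+|\xi|=1+4=5$.

Undoing two ordinary toggles instead would give $v(0,0)=1$ and $u(0,0)=-2$. Then
$(-1,0),(0,0),(0,1)$ would be a path in $G(u,v)$, and the pair would not be separated. The
box at the origin would need the labels $L_1$ and $L_3$ at once.

\section{Conclusion}

We have solved Problem~\ref{prob} for all triples of legs, and we have given a bijective
proof of the product formula for double box configurations. In both cases a $1:2^{\#S}$
correspondence replaces Euler characteristics by pairs of surfaces. The global condition on
the labels is then carried through the toggles by compatibility with the local statistic
$\Gap$.
\medskip

\noindent\textbf{Future directions.}
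We leave the following questions open.
\begin{itemize}
\item The two sides of \eqref{eq:dtpt} treat the three axes symmetrically, but our bijection
does not. How are the bijections obtained from the different orderings of the axes related?
\item The weights in \eqref{eq:main2} specialize to the colouring by $i-j$ modulo $n$ that
underlies the orbifold vertex of \cite{Lin}. Is there a similar construction for the
colouring by $\Z_2\times\Z_2$, which is not constant on diagonals?
\item Modules of higher rank lead to three or more surfaces, where connectivity no longer
describes the constraints on the subspaces. Is there a statistic that plays the role of
$\Gap$ in that setting?
\end{itemize}

\end{document}
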